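# Lifting semi-log canonical $F$-split $K$-trivial surfaces through anticanonical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bernasconi and Posva that a projective, globally $F$-split, semi-log canonical surface with numerically trivial canonical class lifts equisingularly over the Witt vectors. The main step is to lift a smooth surface around a fixed lifting of an anticanonical curve.

## 1. Introduction

A splitting of Frobenius forces a variety to lift modulo $p^2$ [Zda18], and one expects projective globally $F$-split varieties to lift to characteristic zero. For normal surfaces this was proved, with control of the singularities, by Bernasconi, Brivio, Kawakami and Witaszek [BBKW24]. Bernasconi and Posva then treated the non-normal surfaces that arise as limits of $K$-trivial ones. We give a new proof of their result.

**Theorem 1.1** ([BP25]). *Let $k$ be an algebraically closed field of characteristic $p>0$. Every projective, semi-log canonical, globally $F$-split surface $X$ over $k$ with $K_X\equiv 0$ has a projective strong semi-log canonical lifting over $W(k)$.*

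Such a lifting is demi-normal and $\mathbb Q$-Gorenstein, and the normalization, the conductor and a log resolution lift along with it (Definition 4.1).

The proof in [BP25] sorts the components of the normalization by their index and by the shape of their conductor. In the hardest case it classifies equivariant minimal models and lifts each model separately. It then reassembles the components using quotient theorems for finite equivalence relations in mixed characteristic. We need none of these steps, and we use no result of [BP25]. As in that paper, normal klt surfaces are covered by [BBKW24]. This is our only use of [BBKW24], and the argument for all other surfaces is independent of it.

### Sketch of the proof

The splitting trivializes $(p-1)K_X$. So, before normalizing, we can write $X=Z/G$ with $\omega_Z\cong\mathcal O_Z$ and $G=\mu_{p-1}(k)$. A resolution $f\colon Y\to Z$ carries an anticanonical divisor $B$ made of ordinary genus one curves and cycles of rational curves. The map $B\to C=f(B)$ has a natural lifting $\mathcal B\to\mathcal C$ compatible with liftings of Frobenius.

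We then lift $Y$ *keeping $\mathcal B$ fixed*. The choices at each order form a torsor under $H^1(Y,T_Y(-B))$, which is $\operatorname{Hom}(\operatorname{Pic}Y,k)$ by Serre duality. If $Y$ is rational, exactly one choice allows all line bundles to lift with canonical restriction to $\mathcal B$. Because this choice is unique, the action of $G$ lifts, and we never have to describe that action. Irrational components are ruled over a genus one curve. We lift them explicitly and apply the same uniqueness argument.

Finally, the fibre product $f_*\mathcal O_{\mathcal Y}\times_{f_*\mathcal O_{\mathcal B}}\mathcal O_{\mathcal C}$ contracts the exceptional curves and glues the conductor in one step. It defines a lifting $\mathcal Z$ of $Z$, and $\mathcal Z/G$ is the required lifting of $X$.

Several ideas come from earlier work. Lifting the conductor canonically, so that its involution lifts, is the strategy of [BP25], and §3.1 adapts constructions from there and from [MS87]. Index one covers, and line bundles with prescribed restriction to the boundary, appear in both [BBKW24] and [BP25]. Lemma 3.7 is a mixed characteristic form of the local Torelli theorem for anticanonical pairs (see [Fri15, Theorem 3.16] and [Loo81, GHK15]), and it parallels Deligne's computation for K3 surfaces [Del81]. Descending a lifting by pushing forward its structure sheaf is a standard technique [CvS09].

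### Organisation of the article

Section 2 lists the results we quote and constructs $Z$ and $(Y,B)$. Section 3 lifts the curves and then the pair $(Y,B)$. Section 4 descends the lifting to $X$.

## 2. Preliminaries

### 2.1. Notations and conventions

1. We write $W=W(k)$ and $W_n=W/p^n$. The group $G=\mu_{p-1}(k)$ has order prime to $p$, and it is trivial when $p=2$.
2. Surfaces may be reducible or disconnected. We follow [Kol13] for singularities. A *$(-2)$-curve* is a smooth rational curve of self-intersection $-2$.
3. A scheme $T$ is *(globally) $F$-split* if there is an $\mathcal O_T$-linear map $\varphi\colon F_*\mathcal O_T\to\mathcal O_T$ with $\varphi(1)=1$.
4. A *lifting* of a projective $k$-scheme $T$ is a flat projective $W$-scheme $\mathcal T$ with an identification $\mathcal T\otimes k=T$. We put $T_n=\mathcal T\otimes W_n$, and likewise for sheaves. If $G$ acts on $\mathcal T$, then $\mathcal T/G$ is a lifting of $T/G$, because taking invariants is exact.
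5. A *formal lifting* of $T$ is a system of sheaves of $W_n$-algebras $\mathcal O_{T_n}$ on $T$, with $\mathcal O_{T_1}=\mathcal O_T$ and with exact sequences
$$0\to\mathcal O_T\xrightarrow{p^n}\mathcal O_{T_{n+1}}\to\mathcal O_{T_n}\to0.$$
The $T_n$ are then flat $W_n$-schemes (see [Stacks, Tag 05YV]). The system comes from a lifting as soon as an ample line bundle lifts compatibly to all $T_n$, for instance when $H^2(T,\mathcal O_T)=0$. Compatible systems of coherent sheaves and of morphisms also algebraize [EGA, 5.1.4, 5.4.1, 5.4.5].

### 2.2. Quoted results

Besides the structure of ruled surfaces, we use the following facts.

**(A)** An $F$-split scheme is reduced and seminormal, and Frobenius acts injectively on the cohomology of its structure sheaf. A splitting that preserves an ideal induces a splitting of the corresponding subscheme [BK05, §§1.1–1.2]. On a Gorenstein variety $U$, duality for Frobenius gives
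$$\operatorname{Hom}(F_*\mathcal O_U,\mathcal O_U)=H^0(U,\omega_U^{1-p}),$$
compatibly with étale pullback. If $U$ is smooth and the section vanishes on $(p-1)B$ for an effective divisor $B$, the corresponding map preserves $\mathcal O_U(-B)$ [BK05, §§1.3–1.4].

**(B)** A crepant Galois cover of degree prime to $p$ is lc (resp. klt) if and only if its base is. A reduced lc boundary on a smooth surface is a nodal curve [Kol13, 2.43, 2.31].

**(C)** If $g\colon Y\to S$ is a resolution of a normal surface, then $R^1g_*\omega_Y=0$ [Kol13, 10.4].

**(D)** An ordinary genus one curve has a canonical lifting, equipped with a lifting of Frobenius. Every morphism between such curves lifts uniquely to a morphism commuting with the Frobenius liftings [MS87, Appendix, Theorem 1].

**(E)** If $R$ is a $p$-torsion-free ring with a lifting of Frobenius, every homomorphism $R\to k$ lifts uniquely to a Frobenius-equivariant homomorphism $R\to W$. This is the universal property of the Witt vectors [Joy85].

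**(F)** A normal projective $F$-split klt surface with $K\equiv0$ has a projective strong log lifting whose canonical divisor is $\mathbb Q$-Cartier [BBKW24, Theorem 1.3 and Corollary 1.5(c); see also Theorem 6.8].

### 2.3. The index one cover

**Proposition 2.1.** *Let $X$ be as in Theorem 1.1, connected and not klt. There are $G$-equivariant morphisms of projective surfaces*
$$Y\xrightarrow{\ g\ }Z^\nu\xrightarrow{\ \nu\ }Z\longrightarrow Z/G=X$$
*with the following properties.*

*(a) $Z$ is demi-normal and Gorenstein, and $G$ acts freely outside a finite set. The map $\nu$ is the normalization. We denote its conductor by $D\subset Z^\nu$.*

*(b) $g$ is a resolution and $K_Y+B=g^*(K_{Z^\nu}+D)\sim0$, where $B$ is a reduced snc divisor meeting every connected component of $Y$. The exceptional curves not contained in $B$ are $(-2)$-curves, and their sum $\Gamma$ is snc and disjoint from $B$.*

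*(c) The reduced schemes $B$, $N=g(B)$ and $C=\nu(N)$ are $F$-split. The ideal of $N$ is $g_*\mathcal O_Y(-B)$, and the ideal of $C$ is $(\nu g)_*\mathcal O_Y(-B)$.*

*(d) Apart from isolated points, $N=D$ and $C^\nu=D^\nu/\tau$. Here $\tau$ is an involution of $D^\nu$ that commutes with $G$ and is not the identity on any component. It preserves the set of points of $D^\nu\subset B^\nu$ lying over nodes of $B$.*

*Proof.* (a) Let $j\colon U\hookrightarrow X$ be the Gorenstein locus, whose complement is finite. A splitting of $X$ gives a section $s$ of $\omega_U^{1-p}$ that is nonzero at every generic point. A power of $s$ extends to a section of a numerically trivial line bundle on $X$, so $s$ vanishes nowhere.

Let $U'\to U$ be the étale $G$-torsor of generators $\theta$ of $\omega_U$ with $\theta^{1-p}=s$, and put
$$Z=\operatorname{Spec}_X j_*\mathcal O_{U'}=\operatorname{Spec}_X\bigoplus_{i=0}^{p-2}\omega_X^{[-i]}.$$
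This surface is $S_2$ and étale over $U$, hence demi-normal. By the $S_2$ property, the tautological form $\theta$ extends to a generator of $\omega_Z$, and the splitting of $U'$ given by $\theta^{1-p}$ extends to a splitting $\varphi$ of $Z$.

(b) The pair $(Z^\nu,D)$ is lc by (B). On its minimal resolution $Y_0$, the crepant boundary $B_0=-\operatorname{div}\theta$ is integral, and it is effective by the negativity lemma. So it is reduced and nodal. An exceptional curve $\Gamma_i\not\subset B_0$ satisfies
$$0\le B_0\cdot\Gamma_i=-K_{Y_0}\cdot\Gamma_i\le0.$$
It is therefore a $(-2)$-curve disjoint from $B_0$. The sum of these curves is snc by negative definiteness. Let $Y$ be the blow-up of the nodes of $B_0$, and let $B$ be the reduced total transform of $B_0$. The group $G$ acts on $(Y,B)$.

Suppose $B$ misses a component of $Y$. By (B), the corresponding component of $X^\nu$ is klt with empty conductor. As $X$ is connected, this component is all of $X$, contrary to our assumption.

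(c) The sheaf $g_*\mathcal O_Y(-B)$ consists of the functions on $Z^\nu$ vanishing on $N$. Since $D\subset N$, these lie in the conductor ideal. Hence they are exactly the functions on $Z$ vanishing on $C$.

On $Y$, the section $\theta^{1-p}$ has divisor $(p-1)B$. By (A) it defines a map $F_*\mathcal O_Y\to\mathcal O_Y$ preserving $\mathcal O_Y(-B)$. This map agrees generically with $\varphi$, so it is a splitting. It induces compatible splittings of $B$, $N$ and $C$, which we still denote by $\varphi$.

(d) Over the generic point $\operatorname{Spec}K$ of a one-dimensional component of $C$, the conductor $D$ is the spectrum of a reduced quadratic $K$-algebra $K'$. If $K'/K$ were inseparable, then $p=2$ and $u=\varphi(u^2)\in K$ for all $u\in K'$, which is absurd. So $K'/K$ is étale, and its nontrivial automorphism defines $\tau$.

At a general point of this component, $Z$ is étale locally $(xy=0)$, and a section of $\omega_Z$ has opposite residues along the two branches. Thus $\tau$ changes the sign of $\operatorname{Res}_{D^\nu}\theta$. The poles of this form are exactly the points over the nodes of $B$, so $\tau$ permutes them. ∎

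## 3. Canonical liftings

### 3.1. Canonical liftings of curves

In this subsection, curves are projective and may have isolated points.

**Definition 3.1.** An *$F$-lifting* of a curve $S$ is a lifting $\mathcal S$ together with an endomorphism $F$ that lifts the absolute Frobenius and lies over the Frobenius of $W$. *Morphisms of $F$-liftings* are $W$-morphisms commuting with $F$. A line bundle $M$ on $\mathcal S$ or on $S_n$ is *canonical* if $F^*M\cong M^{p}$.

By (E), each closed point $x\in S$ lies on a unique section $\operatorname{Spec}W\to\mathcal S$ commuting with $F$. We call it the *Teichmüller section* of $x$. Morphisms of $F$-liftings preserve Teichmüller sections, and they pull canonical line bundles back to canonical ones.

**Lemma 3.2** (cf. [MS87, Appendix, Proposition 2]). *Let $\mathcal S$ be an $F$-lifting of an $F$-split curve $S$. Every line bundle on $S$ has a unique canonical lifting, up to isomorphism, to each $S_n$ and to $\mathcal S$.*

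*Proof.* The operator $F^*-p$ vanishes on $\operatorname{Pic}S$ and acts on the exact sequence
$$0\to H^1(S,\mathcal O_S)\to\operatorname{Pic}S_{n+1}\to\operatorname{Pic}S_n\to0.$$
On the left term it acts as Frobenius, which is injective by (A) and hence bijective. So its kernels on the other two terms are isomorphic. Finally, $\operatorname{Pic}\mathcal S=\varprojlim\operatorname{Pic}S_n$. ∎

**Lemma 3.3.** *Let $S$ be an $F$-split curve and $\mathcal S^\nu$ an $F$-lifting of its normalization. Then $\rho\colon S^\nu\to S$ lifts to a morphism of $F$-liftings $\mathcal S^\nu\to\mathcal S$ such that:*

*(a) a morphism of $F$-liftings out of $\mathcal S^\nu$ factors uniquely through $\mathcal S$ whenever its reduction factors through $S$;*

*(b) each union of irreducible components of $S$ is lifted by the corresponding union of components of $\mathcal S$.*

*Proof.* Since $S$ is seminormal, evaluation over its singular points $x$ gives an exact sequence
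$$0\to\mathcal O_S\to\rho_*\mathcal O_{S^\nu}\to\bigoplus_x k^{\rho^{-1}(x)}/k\to0.$$
Evaluation along Teichmüller sections lifts the last map to a surjection
$$\rho_*\mathcal O_{S^\nu_n}\to\bigoplus_x W_n^{\rho^{-1}(x)}/W_n$$
of flat $W_n$-modules. The kernels $\mathcal O_{S_n}$ are $F$-stable subrings and form a formal lifting, which algebraizes. Assertion (a) holds because morphisms preserve Teichmüller sections. For (b), the image of $\mathcal O_{S_n}$ on a union of components is again the ring of functions with equal values along the relevant sections, so the same argument applies to it. ∎

**Lemma 3.4** (cf. [BP25, §5.4.1]). *Let $\mathcal S$ be an $F$-lifting of a smooth curve $S$. Let $\tau$ be an involution of this $F$-lifting that is not the identity on any component of $S$. Then $\mathcal S/\tau$ is an $F$-lifting of $S/\tau$.*

*Proof.* The map $F$ descends, so we only need to check that invariant functions lift to invariant functions. This is clear where the action is free. At a fixed point, $\tau$ acts on the completed local ring $W[[t]]$. The reduction of the invariant element $t\cdot\tau(t)$ has valuation two, so it is a uniformizer of $k[[t]]^\tau$. Hence $W[[t]]^\tau\to k[[t]]^\tau$ is surjective. ∎

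Now let $B$ be an $F$-split snc anticanonical divisor on a smooth projective surface. Mark on $B^\nu$ the points over the nodes. By adjunction, each component of $B^\nu$ is either an unmarked ordinary genus one curve or $(\mathbb P^1,\{0,\infty\})$. Lift the former by (D), and the latter to $\mathbb P^1_W$ with $F^*t=t^p$.

These $F$-liftings are functorial for isomorphisms of marked curves. In genus one this is (D). In genus zero, $t\mapsto ct^{\pm1}$ lifts to $t\mapsto[c]t^{\pm1}$, where $[c]$ is the Teichmüller representative. Lemma 3.3 now gives an $F$-lifting $\mathcal B$ of $B$ on which $\operatorname{Aut}(B)$ acts. We call it the *canonical lifting* of $B$.

**Corollary 3.5.** *In Proposition 2.1, the maps $B\to N\to C$ lift to $G$-equivariant morphisms of $F$-liftings $\mathcal B\to\mathcal N\to\mathcal C$.*

*Proof.* Let $\mathcal D^\nu\subset\mathcal B^\nu$ be the part lifting $D^\nu$. By Proposition 2.1(d) and functoriality, $\tau$ lifts to an involution of $\mathcal D^\nu$ commuting with $F$ and $G$. Define $\mathcal N$ and $\mathcal C$ by applying Lemma 3.3 to $\mathcal D^\nu$ and to $\mathcal D^\nu/\tau$, with a copy of $\operatorname{Spec}W$ added for each isolated point.

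This defines the required maps on $\mathcal D^\nu$. Every other component of $B^\nu$ or $N^\nu$ maps to a point, and we send its lifting to the Teichmüller section of that point. The maps and the $G$-actions descend by Lemma 3.3(a). ∎

### 3.2. Canonical liftings of anticanonical pairs

In this subsection, $Y$ is a smooth projective surface and $B\in|-K_Y|$ is an $F$-split snc divisor meeting every connected component. Each component of $Y$ has Kodaira dimension $-\infty$, so it is $\mathbb P^2$ or an iterated blow-up of a $\mathbb P^1$-bundle over a curve. In particular $H^2(Y,\mathcal O_Y)=0$.

Consider a lifting of $Y$ containing $\mathcal B$, or a lifting over $W_n$ containing $B_n$. We call a line bundle on it *adapted* if its restriction to $\mathcal B$, or to $B_n$, is canonical.

**Theorem 3.6.** *Suppose $G$ acts on $(Y,B)$. Then $B\subset Y$ has a $G$-equivariant lifting $\mathcal B\subset\mathcal Y$, with $\mathcal B$ the canonical lifting, such that:*

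*(a) every line bundle on $Y$ has an adapted lifting to $\mathcal Y$;*

*(b) every $(-2)$-curve disjoint from $B$ lifts to a divisor on $\mathcal Y$.*

Let $B_n\subset Y_n$ be a flat lifting of $B\subset Y$ over $W_n$. An *extension* is a flat lifting $Y_{n+1}$ of $Y_n$ together with an embedding of $B_{n+1}$ extending that of $B_n$. Isomorphisms of extensions must induce the identity on $Y_n$ and on $B_{n+1}$. We write $c_1\colon\operatorname{Pic}Y\to H^1(Y,\Omega^1_Y)$ for the map induced by $d\log$.

**Lemma 3.7.** *(a) The obstruction to the existence of an extension lies in $H^2(Y,T_Y(-B))$. If it vanishes, the isomorphism classes of extensions form a torsor under $H^1(Y,T_Y(-B))$. The automorphism group of an extension is $H^0(Y,T_Y(-B))$.*

*(b) Let $L_n$ be an adapted line bundle on $Y_n$ with reduction $L$. There is a class $o(Y_{n+1},L_n)\in H^2(Y,\mathcal O_Y(-B))$ that vanishes exactly when $L_n$ extends to an adapted line bundle on $Y_{n+1}$. For $\xi\in H^1(Y,T_Y(-B))$,*
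$$o(Y_{n+1}+\xi,L_n)=o(Y_{n+1},L_n)+\xi\cup c_1(L).$$

*(c) If $Y$ is connected, then $H^2(Y,\mathcal O_Y(-B))\cong k$, and $\xi\mapsto\xi\cup c_1(-)$ is an isomorphism*
$$H^1(Y,T_Y(-B))\xrightarrow{\ \sim\ }\operatorname{Hom}(\operatorname{Pic}Y,k).$$

*Proof.* (a) On an affine open set, $Y_n$ has a unique lifting up to isomorphism, and the embedding of $B_n$ extends by smoothness. Two such embeddings differ by a section of $T_Y|_B$, which lifts to a vector field. So extensions exist locally and are locally isomorphic. Their automorphisms are the maps $1+p^n\xi$, where $\xi$ is a vector field vanishing on $B$. The usual Čech argument gives (a).

(b) Let $M_{n+1}$ be the canonical lifting of $L|_B$ to $B_{n+1}$, and fix an isomorphism $L_n|_{B_n}\cong M_n$. Any two choices differ by a locally constant unit of $W_n$. Such a unit lifts to $W_{n+1}$, so the choice does not matter.

On an affine cover, choose compatible transition functions $g_{ij}$ for $L_n$ and $m_{ij}$ for $M_{n+1}$. Lift $g_{ij}$ to a unit $\tilde g_{ij}$ on $Y_{n+1}$ restricting to $m_{ij}$. Then
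$$\tilde g_{ij}\,\tilde g_{jl}\,\tilde g_{il}^{-1}=1+p^no_{ijl},$$
where $(o_{ijl})$ is a cocycle with values in $\mathcal O_Y(-B)$. Its class vanishes exactly when the $\tilde g_{ij}$ can be chosen to form a cocycle.

Regluing $Y_{n+1}$ by the automorphisms $1+p^n\xi_{ij}$ multiplies $\tilde g_{jl}$, read in the $i$-th chart, by $1+p^n\langle\xi_{ij},d\log g_{jl}\rangle$. This gives the formula.

(c) Since $\mathcal O_Y(-B)\cong\omega_Y$, cup product makes $H^1(Y,T_Y(-B))$ the Serre dual of $H^1(Y,\Omega_Y^1)$. It remains to see that $c_1\colon\operatorname{Pic}(Y)\otimes k\to H^1(Y,\Omega^1_Y)$ is bijective. This holds for $\mathbb P^2$. It also holds for a smooth connected curve, whose $\operatorname{Pic}^0$ is $p$-divisible. Passing to a $\mathbb P^1$-bundle, or blowing up a point, adds one basis vector to each side: the class of $\mathcal O(1)$, or of the exceptional curve. ∎

*Proof of Theorem 3.6.* Steps 1 and 2 lift each connected component, ignoring $G$. Step 3 lifts the action.

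**Step 1: $Y$ is connected and rational.** We have $H^2(Y,T_Y(-B))=H^0(Y,\Omega^1_Y)^\vee=0$, so extensions always exist. Choose a basis of the free abelian group $\operatorname{Pic}Y$, and suppose we have adapted liftings of its members to $Y_n$. By Lemma 3.7(b) and (c), there is an extension on which all their obstructions vanish. Induction and algebraization give $\mathcal B\subset\mathcal Y$ satisfying (a).

Let $R$ be a $(-2)$-curve disjoint from $B$, and let $\mathcal L$ be an adapted lifting of $\mathcal O_Y(R)$. Then $\mathcal L|_{\mathcal B}$ is trivial by Lemma 3.2. Since $R$ is integral and $H^1(Y,\mathcal O_Y)=0$,
$$H^1(Y,\mathcal O_Y(R-B))=H^1(Y,\mathcal O_Y(-R))^\vee=0.$$
Nakayama's lemma gives $H^1(\mathcal Y,\mathcal L(-\mathcal B))=0$. So a trivializing section of $\mathcal L|_{\mathcal B}$ extends to a section $s$ of $\mathcal L$. The restriction $s|_Y$ is nonzero, and its divisor is $R$ because $R^2<0$. Thus $\operatorname{div}(s)$ lifts $R$, which proves (b).

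**Step 2: $Y$ is connected and irrational.** Let $Y\to E$ be the ruling, with $g(E)\ge1$. Its fibres are trees of rational curves. Hence $B$ contains no cycle, and it consists of disjoint genus one curves dominating $E$. By adjunction, $\pi\colon B\to E$ has degree two. In particular $E$ is an ordinary genus one curve.

We claim that $\pi$ is étale. Otherwise $B$ is connected and $\pi$ is purely inseparable, so the Frobenius of $B$ factors through $\pi$. As $B$ is ordinary, $H^1(Y,\mathcal O_Y)\to H^1(B,\mathcal O_B)$ is then surjective. But its cokernel is $H^2(Y,\mathcal O_Y(-B))=k$, a contradiction.

Contract $Y$ to a $\mathbb P^1$-bundle $P\to E$. Each contracted $(-1)$-curve meets the anticanonical curve once, transversally. So $B$ embeds in $P$, and $Y$ is obtained by successively blowing up points on the strict transforms of $B$. Put $M=\mathcal O_P(1)|_B$. Since $\mathcal O_P(1)(-B)$ has degree $-1$ on the fibres, $P=\mathbb P_E(\pi_*M)$, and $B$ is embedded by the quotient $\pi^*\pi_*M\to M$.

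Let $\tilde\pi\colon\mathcal B\to\mathcal E$ be the lifting given by (D), and let $\mathcal M$ be the canonical lifting of $M$. The same construction gives a lifting
$$\mathcal B\subset\mathcal P=\mathbb P_{\mathcal E}(\tilde\pi_*\mathcal M).$$
For $x\in B$, Riemann–Roch shows that the canonical lifting of $\mathcal O_B(x)$ is $\mathcal O_{\mathcal B}(\tilde x)$ for a unique section $\tilde x$ through $x$. Define $\mathcal Y$ by repeating the blow-ups on $\mathcal P$, replacing each centre $x$ by the section $\tilde x$ of the strict transform of $\mathcal B$.

The group $\operatorname{Pic}Y$ is generated by the pullbacks of $\operatorname{Pic}E$, of $\mathcal O_P(1)$ and of the exceptional divisors. Each of these has an adapted lifting by construction, so (a) holds.

Let $\iota$ be the deck involution of $\pi$. By (D), its lifting commutes with $F$ and preserves $\tilde\pi$, so it sends $\tilde x$ to $\widetilde{\iota x}$. Hence the fibre $\Phi\cong\mathbb P^1_W$ of $\mathcal P$ over the section $\tilde\pi(\tilde x)$ meets $\mathcal B$ transversally along $\tilde x$ and $\widetilde{\iota x}$. Every blow-up over $\pi(x)$ is centred on one of these two sections, where the strict transform of $\mathcal B$ crosses an end of the total transform of $\Phi$. That total transform is therefore a chain of copies of $\mathbb P^1_W$. It lifts the fibre of $Y\to E$ component by component. Every rational curve on $Y$ lies in a fibre, so (b) holds.

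**Step 3: the action of $G$.** Let $\mathcal Y$ be the disjoint union of the liftings above. If $p=2$, then $G$ is trivial and we are done. Assume that $p$ is odd.

The map $H^1(Y,\mathcal O_Y)\to H^1(B,\mathcal O_B)$ is injective: on a rational component its source is zero, and on an irrational one it is pullback by a map of degree two. These two groups are the kernels of $\operatorname{Pic}Y_{n+1}\to\operatorname{Pic}Y_n$ and of $\operatorname{Pic}B_{n+1}\to\operatorname{Pic}B_n$. By induction and Lemma 3.2, an adapted line bundle on $Y_n$ is determined by its reduction to $Y$. By (a), every adapted line bundle on $Y_n$ therefore extends to an adapted one on $Y_{n+1}$.

Suppose the action has been lifted to $Y_n$, compatibly with the action on $B_n$. For $\gamma\in G$, precompose the two maps $Y_n\to Y_{n+1}$ and $B_{n+1}\to Y_{n+1}$ with $\gamma$. This gives another extension, say $Y_{n+1}+\xi$. Since $\gamma$ preserves canonical line bundles, all adapted line bundles on $Y_n$ extend to adapted ones on this extension too.

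Lemma 3.7(b) now gives $\xi\cup c_1(L)=0$ for every $L\in\operatorname{Pic}Y$. So $\xi=0$, by Lemma 3.7(c) applied to each component. In other words, some automorphism $\tilde\gamma$ of $Y_{n+1}$ induces $\gamma$ on both $Y_n$ and $B_{n+1}$.

The pairs $(\gamma,\tilde\gamma)$ form a group extension of $G$ by the $k$-vector space $H^0(Y,T_Y(-B))$. It splits because $|G|$ is prime to $p$. Thus the action lifts to $Y_{n+1}$ and, in the limit, to $\mathcal Y$. ∎

## 4. Strong slc liftings

### 4.1. Definitions

We recall the notions of [BP25, §4], in the projective setting.

**Definition 4.1.** Let $S$ be a normal projective surface and $\Delta$ a reduced divisor. A *lifting* $(\mathcal S,\tilde\Delta)$ of $(S,\Delta)$ is a normal lifting of $S$ together with closed subschemes lifting the irreducible components of $\Delta$.

It is a *strong log lifting* if some log resolution $r\colon V\to S$ of $(S,\Delta)$ lifts to a birational morphism $\tilde r\colon\mathcal V\to\mathcal S$ such that $(\mathcal V,\tilde r_*^{-1}\tilde\Delta+\operatorname{Ex}\tilde r)$ is a lifting of $(V,r_*^{-1}\Delta+\operatorname{Ex}r)$.

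Let $X$ be a projective slc surface with conductor $D_X\subset X^\nu$. A *strong slc lifting* of $X$ is a demi-normal lifting $\mathcal X$ such that:

- $K_{\mathcal X}$ is $\mathbb Q$-Cartier;
- the normalization $\mathcal X^\nu\to\mathcal X$ lifts $X^\nu\to X$;
- $\mathcal X^\nu$, with its conductor, is a strong log lifting of $(X^\nu,D_X)$.

In §§4.2–4.3 we keep the notation of Proposition 2.1. We fix $\mathcal B\to\mathcal N\to\mathcal C$ as in Corollary 3.5 and $\mathcal Y$ as in Theorem 3.6. Let $\mathcal D\subset\mathcal N$ be the part lifting $D$.

### 4.2. Contracting and gluing

**Proposition 4.2.** *The maps $Y\to Z^\nu\to Z$ have a $G$-equivariant projective lifting $\mathcal Y\to\mathcal Z^\nu\to\mathcal Z$ that restricts to $\mathcal B\to\mathcal N\to\mathcal C$. The scheme $\mathcal Z$ is Gorenstein and demi-normal, with normalization $\mathcal Z^\nu$ and conductor $\mathcal D$.*

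*Proof.* **Step 1: formal liftings.** Let $(T,S)$ be either $(Z^\nu,N)$ or $(Z,C)$, and let $f\colon Y\to T$ be the given map. Define sheaves of rings on $T$ by
$$\mathcal O_{T_n}=f_*\mathcal O_{Y_n}\times_{f_*\mathcal O_{B_n}}\mathcal O_{S_n}.$$
Put $J_n=\mathcal O_{Y_n}(-B_n)$. Since $J_1\cong\omega_Y$ and $\nu$ is finite, (C) gives $R^1f_*J_1=0$. By induction $R^1f_*J_n=0$ for all $n$. We obtain exact sequences
$$0\to f_*J_n\to\mathcal O_{T_n}\to\mathcal O_{S_n}\to0,\qquad 0\to f_*J_1\xrightarrow{p^n}f_*J_{n+1}\to f_*J_n\to0.\tag{1}$$

The first sequence and Proposition 2.1(c) show that $\mathcal O_T\to\mathcal O_{T_1}$ is an isomorphism. The two sequences and the flatness of $\mathcal S$ then show that $(T_n)$ is a formal lifting of $T$. The construction is $G$-equivariant and gives compatible morphisms $Y_n\to Z_n^\nu\to Z_n$.

**Step 2: projectivity.** Take $T=Z$, and let $A$ be an ample line bundle on $Z$. Let $\mathcal L$ be an adapted lifting of $f^*A$, and let $\mathcal M$ be the canonical lifting of $A|_C$. Their pullbacks to $\mathcal B$ are canonical liftings of the same line bundle, so they are isomorphic by Lemma 3.2. Rescale the isomorphism on each connected component of $\mathcal B$ so that it reduces to the identity, and set
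$$A_n=f_*L_n\times_{f_*(L_n|_{B_n})}M_n.$$

By the projection formula, $R^1f_*(f^*A\otimes J_1)=0$. The argument of Step 1 then gives $A_1=A$ and exact sequences $0\to A\xrightarrow{p^n}A_{n+1}\to A_n\to0$. So a local generator of $A$ lifts to a free generator of $A_n$, and the $A_n$ are compatible line bundles. They and their pullbacks to $Z_n^\nu$ are ample. Hence both formal liftings algebraize, together with the morphisms and the $G$-actions.

**Step 3: singularities.** The schemes $\mathcal Z$ and $\mathcal Z^\nu$ are flat and proper over $W$. So, like their special fibres, the first is Gorenstein, the second is normal, and $\mathcal Z^\nu\to\mathcal Z$ is finite. By (1), this map identifies the ideal of $\mathcal C$ with the ideal of $\mathcal N$. It is therefore an isomorphism away from $\mathcal C$, and hence is the normalization.

Let $\eta\in\mathcal C$ be a point of codimension one in $\mathcal Z$. Its residue field $K$ is the function field of a component of $\mathcal D^\nu/\tau$, and has characteristic zero. The fibre of $\mathcal D$ over $\eta$ is the spectrum of a quadratic étale $K$-algebra $K'$. By the equality of ideals, $\mathcal O_{\mathcal Z,\eta}$ consists of the functions on the normalization whose value in $K'$ lies in $K$. Its completion is $K+tK'[[t]]$, a node with conductor $tK'[[t]]$. So $\mathcal Z$ is demi-normal with conductor $\mathcal D$. ∎

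### 4.3. Lifting a log resolution

**Proposition 4.3.** *The couple $(\mathcal Z^\nu/G,\mathcal D/G)$ is a strong log lifting of $(X^\nu,D_X)$.*

*Proof.* We have $Z^\nu/G=X^\nu$. Each component of $D_X$ is the quotient of a $G$-orbit of components of $D$, so it lifts by Lemma 3.3(b). It remains to lift a log resolution.

By Theorem 3.6(b), the components of $\Gamma$ lift to $\mathcal Y$. Their liftings are unique, because their normal bundles are negative. Together with $\mathcal B$ they form a $G$-stable divisor, which is relatively snc because it lifts an snc divisor component by component. Blow up its double locus, which is a disjoint union of sections. Call the result $\mathcal Y'$, and let $\Sigma$ be the reduced total transform. At each crossing of $\Sigma$, one branch is exceptional over $\mathcal Y$ and the other is not. So the two branches lie on components in different $G$-orbits.

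Let $y\in\mathcal Y'$ be a closed point with stabilizer $H$. Then $H$ preserves each branch of $\Sigma$ at $y$. Since $|H|$ divides $p-1$, every $W[H]$-module is a sum of eigenspaces. We can therefore write $\widehat{\mathcal O}_{\mathcal Y',y}=W[[u,v]]$, where $u,v$ are eigenvectors and the branches of $\Sigma$ are among the coordinate axes. Thus $\mathcal Y'/G$ is formally isomorphic to the toric surface $\mathbb A^2_W/H$ at the image of $y$, and $\Sigma/G$ is part of the toric boundary.

At each of the finitely many singular points of the special fibre, take the Hirzebruch–Jung resolution of this toric model. It is the blow-up of a monomial ideal cosupported on the section $u=v=0$, and it commutes with reduction modulo $p$. The ideal has quotient finite over $W$, so it defines a closed subscheme of $\mathcal Y'/G$. Blowing up these subschemes gives a smooth projective $W$-scheme $\mathcal V$.

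Let $\Theta\subset\mathcal V$ be the strict transform of $\Sigma/G$ plus the exceptional chains. It has relative normal crossings by the toric description. No component crosses itself, by the remark on orbits above. So $\Theta$ is relatively snc.

Consider $\tilde r\colon\mathcal V\to\mathcal Z^\nu/G$, with special fibre $r\colon V\to X^\nu$. The map $r$ is birational, hence so is $\tilde r$. By construction,
$$\Theta\otimes k=r_*^{-1}D_X+\operatorname{Ex}r,$$
so $r$ is a log resolution. The components of $\Theta$ lifting $r_*^{-1}D_X$ form the strict transform of $\mathcal D/G$.

The other components $\mathcal E_i$ lift the exceptional curves $E_i$ of $r$. They are contracted by $\tilde r$, because the pullback of an ample line bundle has degree zero on their fibres. Conversely, a contracted curve in the generic fibre specializes to a nonzero effective cycle supported on $\bigcup E_i$. By negative definiteness this cycle meets some $E_i$ negatively, so the curve is the generic fibre of $\mathcal E_i$. Zariski's main theorem gives $\operatorname{Ex}\tilde r=\bigcup\mathcal E_i$. ∎

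### 4.4. Proof of the main theorem

*Proof of Theorem 1.1.* We may assume that $X$ is connected and, by (F), that it is not klt. Let $\mathcal Z$ be as in Proposition 4.2 and put $\mathcal X=\mathcal Z/G$. This is a projective lifting of $X$. It is Cohen–Macaulay because $X$ is.

The locus where $G$ does not act freely on $\mathcal Z$ is closed and has finite special fibre. So it is finite over $W$ and has codimension at least two. Hence $\mathcal Z\to\mathcal X$ is étale in codimension one. It follows that $\mathcal X$ is demi-normal, with normalization $\mathcal Z^\nu/G$ and conductor $\mathcal D/G$. By Proposition 4.3, this couple is a strong log lifting of $(X^\nu,D_X)$.

Finally, $\omega_{\mathcal Z/W}$ is invertible, so it has a generator $\theta$ on a $G$-stable neighbourhood of any given orbit. The invariant section $\prod_{\gamma\in G}\gamma^*\theta$ descends to a generator of $\omega_{\mathcal X/W}^{[p-1]}$ outside codimension two. By the $S_2$ property, it generates this sheaf on the whole image of that neighbourhood. So $(p-1)K_{\mathcal X}$ is Cartier, and $\mathcal X$ is a projective strong slc lifting of $X$. ∎
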